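\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that Knots and Links Are Near-Lombardi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diagram of a knot or link is a 4-regular plane multigraph. In an ideal drawing of it, each edge is one circular arc, the strands are smooth, and they cross at right angles. Such a Lombardi drawing need not exist. However, Kindermann, Kobourov, L\"offler, N\"ollenburg, Schulz, and Vogtenhuber proved that a drawing exists as soon as the crossing angles may differ from $90^\circ$ by an arbitrarily small $\eps>0$.

We give a short proof of this theorem. It is an induction with two cases, based on an ordinary circle packing and one equation in two complex variables. The existence of plane 2-Lombardi drawings follows in a few more lines.
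\end{abstract}

\section{Introduction}

A generic projection of a knot or link to the plane can be read as a graph whose vertices are the crossings. Accordingly, a \emph{diagram} in this paper is a connected 4-regular plane multigraph without loops. It is \emph{reduced} if it is biconnected, that is, if it has no cut vertex. We call a drawing of a diagram \emph{smooth} if
\begin{enumerate}
\item it has the given embedding, and edges meet only in common endpoints;
\item each edge is a circular arc or a line segment; and
\item at each vertex the four edges leave in distinct directions, and opposite edges leave in opposite directions.
\end{enumerate}
The angles around a vertex then have the form $\theta,180^\circ-\theta,\theta,180^\circ-\theta$. A smooth drawing is a \emph{plane $\eps$-angle Lombardi drawing} if $|\theta-90^\circ|\le\eps$ at all vertices, and a \emph{plane Lombardi drawing} if this holds with $\eps=0$. A diagram is \emph{near-Lombardi} if it has a plane $\eps$-angle Lombardi drawing for every $\eps>0$.

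\paragraph{Lombardi drawings.}
This drawing style goes back to Duncan et al.~\cite{duncan}. Eppstein~\cite{eppstein} obtained plane Lombardi drawings for the medial graphs of polyhedral graphs from the primal-dual circle packings of Brightwell and Scheinerman~\cite{bs}. Kindermann et al.~\cite{kklnsv} extended this to the medial graphs of simple graphs, and showed that the standard diagram of the figure-eight knot has no plane Lombardi drawing. Their main general result is that every reduced diagram is near-Lombardi~\cite[Theorem~19]{kklnsv}.

We know of no proof of that result other than theirs. It augments a graph until it is polyhedral, takes a primal-dual packing, and removes the added edges while maintaining four invariants. It then adapts this procedure to other angles, develops three operations on drawings (knot sum, lens multiplication, and lens extension), and concludes with an induction that branches into ten cases.

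\paragraph{Circle packings.}
The one substantial theorem that we quote is Koebe's circle packing theorem~\cite{koebe}. Bekos and Raftopoulou~\cite{br} applied it to a checkerboard graph of a 3-connected 4-regular plane graph, so that the vertices become touching points and the edges run along the circles. We use this kind of packing, but tilt the edges into the disks. For the angle $45^\circ$ and a polyhedral checkerboard graph, the resulting arcs are those of Eppstein~\cite{eppstein}.

\paragraph{Our Contributions.}
We reprove the near-Lombardi theorem in full (Theorem~\ref{thm:main}). From Kindermann et al.\ we keep the plan of splitting off knot sums, expanding a vertex, and inserting a minimal piece drawn by circle packing. Their knot sum construction is repeated in Section~\ref{sec:general}; none of their results is assumed. The simplification has three sources.
\begin{itemize}
\item In Section~\ref{sec:packing} we draw the edges directly inside the disks of one packing. This works for every angle and needs no dual packing, edge removal, or invariants.
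\item In Section~\ref{sec:near} we open a vertex into a small disk by solving one complex equation. This variant of lens extension also makes lens multiplication unnecessary.
\item In the same section we cut along an innermost 2-cycle, chosen from \emph{both} checkerboard graphs. This treats multi-edges and separation pairs in a single step.
\end{itemize}
In Section~\ref{sec:two} we deduce the 2-Lombardi theorem of~\cite{kklnsv}.

\section{General Observations}\label{sec:general}

We draw on the sphere $\mathbb C\cup\{\infty\}$. M\"obius transformations $z\mapsto(az+b)/(cz+d)$ preserve circular arcs, angles, and the cyclic order of the edges at each vertex. It suffices to get these cyclic orders right, since at the end we can send a point of the prescribed outer face to~$\infty$.

To rule out crossings we use the following standard fact. It holds because the arcs lie in disjoint sectors near a common endpoint and have positive distance elsewhere.

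\begin{property}\label{prop:stable}
Suppose that finitely many $C^1$ arcs meet only in common endpoints, which they leave in distinct directions. This remains true after any sufficiently $C^1$-small perturbation that fixes the common endpoints.
\end{property}

Color the faces of a diagram $G$ black and white like a checkerboard. The \emph{white graph} has a node in each white face. For each vertex $x$ of $G$, it has an edge that passes through the two white corners at $x$. The \emph{black graph} is defined in the same way, and $G$ is the medial graph of either of these two \emph{checkerboard graphs}. Their nodes have degree at least two, since $G$ has no loops. If $G$ is reduced, they have no loops themselves. Indeed, a loop through $x$ would separate two edge-ends at $x$ from the other two, so $x$ would carry a loop of $G$ or be a cut vertex.

Let $A$ and $B$ be diagrams with edges $uv$ and $u'v'$, respectively. Their \emph{sum} is obtained by replacing these edges with $uu'$ and $vv'$, which take over their places in the cyclic orders. The next lemma and its construction are from~\cite[Theorem~1 and Lemma~16]{kklnsv}.

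\begin{lemma}\label{lem:sum}
If $A$ and $B$ have plane $\eps$-angle Lombardi drawings, then so does their sum.
\end{lemma}

\begin{proof}
Transform the drawing of $A$ so that $u=-1$, $v=1$, and $uv$ is the real segment $[-1,1]$. Choose a disk around $0$ that meets no other edge. Transform the drawing of $B$ so that $u'=-1$, $v'=1$, and $u'v'$ is the rest of the real line, passing through $\infty$. The other edges of $B$ form a bounded set, so scaling by a small $\lambda>0$ moves them into the chosen disk. Now replace $uv$ and $u'v'$ with $[-1,-\lambda]$ and $[\lambda,1]$. Each new edge is contained in both old ones, so no crossing arises and no direction at a vertex changes.
\end{proof}

\section{Smooth Drawings via Circle Packing}\label{sec:packing}

We use the circle packing theorem in the following form.

\begin{theorem}[Koebe~\cite{koebe}; see also~\cite{stephenson}]\label{thm:koebe}
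The nodes of a connected simple plane graph can be represented by closed round disks on the sphere, with disjoint interiors, such that two disks touch exactly when their nodes are adjacent. The touching points on each disk occur in the cyclic order given by the embedding.
\end{theorem}

The theorem is often stated for triangulations, whose embedding is unique up to reflection. To get the form above, triangulate the faces using new nodes and discard the disks of these nodes.

\begin{lemma}\label{lem:pack}
Let $H$ be a diagram whose white graph is simple or is a cycle of length two, and let $0^\circ<\theta<180^\circ$. Then $H$ has a smooth drawing together with disks $D_w$ with disjoint interiors, one for each white face $w$, such that the following holds. The vertices of $w$ lie on $\partial D_w$, the edges of $w$ run through the interior of $D_w$, and at each vertex they leave on either side of the inner normal, at angle $\theta/2$ to it. In particular, all white corners have angle $\theta$.
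\end{lemma}

\begin{proof}
If the white graph is simple, take the disks from Theorem~\ref{thm:koebe} and mark their touching points. If it is a 2-cycle, take two complementary hemispheres and mark two points on the equator. The marked points cut the boundary of each disk into at least two intervals. For each interval, draw inside the disk the circular arc that has the same endpoints and meets the interval at the acute angle $90^\circ-\theta/2$.

The arcs in one disk do not cross. To see this, map the disk to the upper half-plane with a marked point at $\infty$; then each arc lies vertically above its own interval. As the arcs join consecutive marked points, they form the medial graph of the white graph, which is $H$ with its embedding. At a marked point the two disks have a common normal line. The four arcs leave at angle $\theta/2$ to this line, one in each quadrant, so the drawing is smooth.
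\end{proof}

With $\theta=90^\circ$ we recover~\cite[Theorem~4]{kklnsv}: a diagram with a simple checkerboard graph has a plane Lombardi drawing.

\section{Plane Near-Lombardi Drawings}\label{sec:near}

We first show that a vertex can be opened into a small disk whose exterior looks, at its boundary, like one of the disks of Lemma~\ref{lem:pack}; see Fig.~\ref{fig:open}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\draw[thick] (-1,-1)--(1,1) (-1,1)--(1,-1);
\fill (0,0) circle (2pt);
\node at (0,-.35) {$x$}; \node at (.45,0) {$\theta$};
\node at (1.2,1.1) {$e_1$}; \node at (-1.2,1.1) {$e_2$};
\node at (-1.2,-1.1) {$e_3$}; \node at (1.2,-1.1) {$e_4$};
\node at (0,-1.6) {(a)};
\end{scope}
\begin{scope}[xshift=4.6cm]
\draw[dashed,fill=black!8] (0,0) circle (.8);
\draw[thick] (1.7,.9)--(.8,0)--(1.7,-.9) (-1.7,.9)--(-.8,0)--(-1.7,-.9);
\fill (.8,0) circle (2pt); \fill (-.8,0) circle (2pt);
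\node at (0,.35) {$D$}; \node at (.55,0) {$p$}; \node at (-.55,0) {$q$};
\node at (1.3,0) {$\theta'$}; \node at (-1.3,0) {$\theta'$};
\node at (0,-1.6) {(b)};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw[dashed] (0,0) circle (.8);
\draw[dashed] (.4,0) circle (.4); \draw[dashed] (-.4,0) circle (.4);
\draw[thick] (1.7,.9)--(.8,0)--(1.7,-.9) (-1.7,.9)--(-.8,0)--(-1.7,-.9);
\draw[thick] (-.8,0) to[bend left=45] (0,0) to[bend right=45] (.8,0);
\draw[thick] (-.8,0) to[bend right=45] (0,0) to[bend left=45] (.8,0);
\fill (.8,0) circle (2pt); \fill (-.8,0) circle (2pt); \fill (0,0) circle (2pt);
\node at (0,-1.6) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a)~A vertex $x$ is (b)~opened into a disk $D$, which is then (c)~filled using a circle packing.}
\label{fig:open}
\end{figure}

\begin{lemma}\label{lem:open}
In a smooth drawing, let $x$ be a vertex with edges $e_1,e_2,e_3,e_4$ in counter-clockwise order. Let $\theta$ be the angle between $e_4$ and $e_1$, and let $\eta>0$. We can remove $x$ and redraw these edges as circular arcs, keeping their other endpoints and their directions there, so that the following holds for some disk $D$, distinct points $p,q\in\partial D$, and an angle $\theta'$ with $|\theta'-\theta|<\eta$.
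\begin{enumerate}
\item[(i)] The edges $e_4,e_1$ start at $p$, and $e_2,e_3$ start at $q$. At each of these points, the two edges leave on either side of the outer normal of $D$, at angle $\theta'/2$ to it.
\item[(ii)] The drawing has no crossings and meets $D$ only in $p$ and $q$. Shrinking $D$ to a point restores the original embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=\theta/2$. We may assume that the drawing avoids $\infty$, that $x=0$, and that $e_1,\dots,e_4$ leave $x$ in the directions $\alpha$, $180^\circ-\alpha$, $180^\circ+\alpha$, $-\alpha$. Let $a_j\ne0$ be the other endpoint of $e_j$. These endpoints need not be distinct.

The direction of the chord of a circular arc is the mean of the directions of travel at its two ends. So if we move the start of $e_j$ to a point $z$ near $0$, keeping $a_j$ and the direction there, the initial direction of $e_j$ turns by $2\arg(1-z/a_j)$. Move the starts of $e_1,e_4$ to $p$ and those of $e_2,e_3$ to $q$, and denote the four turns by $2\delta_1,\dots,2\delta_4$. We want $p$ and $q$ to satisfy
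\begin{equation}\label{eq:main}
\Bigl(1-\frac p{a_1}\Bigr)\Bigl(1-\frac q{a_2}\Bigr)
=\Bigl(1-\frac q{a_3}\Bigr)\Bigl(1-\frac p{a_4}\Bigr)
=\frac{p-q}{r}\qquad\text{for some real } r>0 .
\end{equation}

\emph{There are solutions arbitrarily close to $p=q=0$.}
The first equality says $f(p)=g(q)$, where
\[
f(z)=\frac{1-z/a_1}{1-z/a_4},\qquad g(z)=\frac{1-z/a_3}{1-z/a_2}.
\]
If $a_2=a_3$, then $g\equiv1$, and $(p,q)=(0,t)$ solves it for all small $t\in\mathbb C$. Otherwise $g$ is a M\"obius transformation, and we take $(p,q)=(t,g^{-1}(f(t)))$. Here $f\ne g$, because $f=g$ would give $a_1=a_3\ne a_2=a_4$, and the closed curves $e_1\cup e_3$ and $e_2\cup e_4$ would cross at $x$ and meet nowhere else. In both cases, $p$ and $q$ are different holomorphic functions of $t$ that vanish at $t=0$. Hence
\[
r(t)=\frac{p-q}{(1-p/a_1)(1-q/a_2)}
\]
is holomorphic near $0$ and nonconstant, with $r(0)=0$. By the open mapping theorem, it takes positive real values arbitrarily close to $t=0$. We let $t\to0$ through such points. Then $p\ne q$, and $p$, $q$, and all $\delta_j$ tend to~$0$.

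\emph{Proof of (i).}
Taking arguments in~\eqref{eq:main} gives
\[
\delta_1+\delta_2=\delta_3+\delta_4=\varphi,\qquad\text{where }\varphi=\arg(p-q).
\]
The reflection that swaps $p$ and $q$ sends a direction $\psi$ to $180^\circ+2\varphi-\psi$. It therefore sends the new directions $\alpha+2\delta_1$ and $-\alpha+2\delta_4$ of $e_1$ and $e_4$ to the new directions $180^\circ-\alpha+2\delta_2$ and $180^\circ+\alpha+2\delta_3$ of $e_2$ and $e_3$. Let $D$ be the disk with $p,q\in\partial D$ whose outer normal at $p$ has the direction $\delta_1+\delta_4$, which bisects the angle between $e_4$ and $e_1$. Its diameter is $|p-q|/\cos(\delta_1+\delta_4-\varphi)$, which tends to $0$. As $D$ is invariant under the reflection, (i) holds with $\theta'=\theta+2(\delta_1-\delta_4)$, which tends to~$\theta$.

\emph{Proof of (ii).}
Fix a small closed disk $U$ around $0$ that meets the original drawing only in an initial piece of each $e_j$, along which the direction of $e_j$ stays in the open $j$-th quadrant. The new arcs converge to the old ones in $C^1$, so for small $t$ Property~\ref{prop:stable} excludes crossings outside $U$. Inside $U$, the directions of the new $e_j$ stay in a fixed compact subset of the open $j$-th quadrant. Thus $e_1$ and $e_4$ run north-east and south-east from $p$, while $e_2$ and $e_3$ run north-west and south-west from $q$. Since $\varphi\to0$, we have $\operatorname{Re}q<\operatorname{Re}p$, so these pieces do not cross and they keep their cyclic order. Finally, $D\subset U$, and the outer normals at $p$ and $q$ tend to the directions $0^\circ$ and $180^\circ$. So each piece stays on the outer side of the tangent line to $D$ at its starting point.
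\end{proof}

Two parallel edges of a checkerboard graph form a simple closed curve. It meets the diagram in just two vertices, and at each of them it has two edge-ends on either side. We call each of the two closed regions bounded by such a curve a \emph{pocket}. We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every $\eps>0$, every biconnected 4-regular plane multigraph $G$ without loops has a plane $\eps$-angle Lombardi drawing with the same embedding.
\end{theorem}

\begin{proof}
We use induction on the number $n\ge2$ of vertices, for all $\eps$ at once. If $n=2$, then the white graph is a 2-cycle. In that case, and also if a checkerboard graph is simple, Lemma~\ref{lem:pack} applies with $\theta=90^\circ$. So assume that $n\ge3$ and that $G$ has a pocket.

\medskip\noindent\textbf{Case 1.} $G$ is not 4-edge-connected.
Since all degrees are even, a minimum cut consists of two edges $uu'$ and $vv'$. They join two connected subgraphs, one containing $u,v$ and the other $u',v'$. We have $u\ne v$, as otherwise $u$ would be a cut vertex or carry a loop, and likewise $u'\ne v'$. Replacing the second subgraph by an edge $uv$, or the first by an edge $u'v'$, gives two smaller diagrams whose sum is $G$. They are reduced, because a cut vertex of either would be a cut vertex of $G$. Induction and Lemma~\ref{lem:sum} give the drawing.

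\medskip\noindent\textbf{Case 2.} $G$ is 4-edge-connected.
Among all pockets of both checkerboard graphs, choose a pocket $\Delta$ with the fewest vertices in its interior. Name the colors so that $\partial\Delta$ belongs to the black graph, and let $p,q$ be the two vertices on $\partial\Delta$. Each white face then lies entirely inside or entirely outside $\Delta$.

\emph{The outside.}
The complementary pocket has at least as many interior vertices as $\Delta$, and $n\ge3$, so some vertex lies outside $\Delta$. By 4-edge-connectivity, the four edge-ends that leave $\Delta$ belong to four different edges, all leading to outside vertices. Shrinking $\Delta$ to a single vertex $x$ thus gives a 4-regular plane multigraph $G'$ with at least two and fewer than $n$ vertices. It is still 4-edge-connected, so it has no loop or cut vertex. By induction, $G'$ has a plane $\eps/2$-angle Lombardi drawing.

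Label the edges at $x$ so that $e_4,e_1$ come from $p$ and $e_2,e_3$ come from $q$, and apply Lemma~\ref{lem:open} with $\eta=\eps/2$. This draws the part of $G$ outside $\Delta$ in the exterior of a disk $D$, with $p,q\in\partial D$ and $|\theta'-90^\circ|\le\eps$.

\emph{The inside.}
Let $H$ be the diagram obtained from $G$ by replacing everything outside $\Delta$ with two edges from $p$ to $q$. These edges bound a new white face $o$. We claim that the white graph of $H$ is simple or a 2-cycle. It has no loops, so suppose that it has two parallel edges.

If they avoid $o$, then they are edges of the white graph of $G$ that lie in the interior of $\Delta$. They bound a pocket with fewer interior vertices than $\Delta$, which is impossible. Hence they are the two edges at $o$, and $p$ and $q$ lie on a common white face inside $\Delta$. A curve from $p$ to $q$ through this face cuts $\Delta$ into two halves. At most two edges leave the set of interior vertices of either half, one through $p$ and one through $q$. By 4-edge-connectivity both sets are empty. So $H$ has only the vertices $p$ and $q$, and its white graph is a 2-cycle. This proves the claim.

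\emph{Gluing.}
Draw $H$ by Lemma~\ref{lem:pack} with the angle $\theta'$. Apply a M\"obius transformation that maps $D_o$ onto the closed exterior of $D$, and maps the vertices $p,q$ of $H$ to the points $p,q$ on $\partial D$. Delete the two edges of $o$. What remains is the part of $G$ in $\Delta$, drawn inside $D$. By Lemma~\ref{lem:open}(i), the edges $e_1,\dots,e_4$ leave $p$ and $q$ in exactly the directions of the deleted edges. The inside and the outside therefore form a smooth drawing of $G$ with the given cyclic orders. The vertices in $\Delta$ have the angles $\theta'$ and $180^\circ-\theta'$, and all other vertices keep their angles from the drawing of $G'$.
\end{proof}

\section{Plane 2-Lombardi Drawings}\label{sec:two}

A \emph{plane 2-Lombardi drawing} has no crossings and only right angles at the vertices, but each edge may consist of two circular arcs joined with a common tangent. Kindermann et al.~\cite[Theorem~13]{kklnsv} construct such drawings, in the more restrictive smooth orthogonal style, by adapting algorithms of Liu et al.~\cite{liu} and Alam et al.~\cite{alam}. Their existence also follows from Theorem~\ref{thm:main}. The edge orientation that we use appears in~\cite[Lemma~14]{kklnsv}.

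\begin{corollary}
Every reduced diagram has a plane 2-Lombardi drawing with the same embedding.
\end{corollary}

\begin{proof}
Take a drawing from Theorem~\ref{thm:main} with $\eps=45^\circ$, and direct each edge so that its white face is on the left. At each vertex the two incoming edges are opposite, so they share a tangent line. It suffices to make each outgoing edge perpendicular to this line without changing its direction at its head.

We treat the edges one at a time. Map the current edge to the positive real axis, with its tail at $0$ and its head at $\infty$. The required direction $\gamma$ at the tail satisfies $|\gamma|\le45^\circ$, and no other edge leaves the tail in the closed sector between the directions $0^\circ$ and $\gamma$. If $\gamma\ne0$, replace the edge by an arc of small radius that starts in direction $\gamma$ and turns until it is horizontal, followed by a horizontal ray. Parallel rays are tangent at $\infty$, so the direction at the head is unchanged. The new edge stays in the sector, so it crosses nothing in a fixed small neighborhood of $0$. Outside this neighborhood it converges to the old edge in $C^1$ as the radius tends to $0$, and Property~\ref{prop:stable} applies.
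\end{proof}

\section{Conclusion and Open Problems}

Every reduced diagram can be assembled from circle packing drawings by forming sums and filling opened vertices. Only the opening of a vertex introduces an angular error, and this error vanishes with the size of the opening. Like the original proof, ours makes the inserted pieces sufficiently small without saying how small, which suggests the following question.

\begin{question}
In terms of $n$ and $\eps$, how large must the ratio of the largest to the smallest vertex distance be in a plane $\eps$-angle Lombardi drawing of a reduced diagram with $n$ vertices?
\end{question}

Our argument does not address the problem, raised in~\cite{kklnsv}, of characterizing the diagrams for which $\eps=0$ can be attained.

\end{document}
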